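\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\CI}{CI}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[The locus of finite CI-dimension]{Openness of the locus of finite complete intersection dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

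\begin{abstract}
We prove that the locus where a finitely generated module has finite
complete intersection dimension is open for algebras essentially of finite
type over a field, and for quasi-excellent rings whose residue fields have
finite imperfection. Examples show that this fails for general Noetherian
rings, and that the locus of finite complexity need not be open even for
affine Gorenstein algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Avramov, Gasharov and Peeva \cite{AGP} introduced complete intersection
dimension in order to single out the modules that behave homologically like
modules over a complete intersection. A \emph{quasi-deformation} of a local
ring $R$ is a diagram $R\to R'\leftarrow Q$ of local homomorphisms, where
$R'$ is flat over $R$ and is the quotient of $Q$ by a regular sequence. A
finitely generated $R$-module $M$ has \emph{finite CI-dimension} if
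$\pd_Q(M\otimes_RR')<\infty$ for some quasi-deformation. This property
localizes \cite[(1.6)]{AGP}. So for a finitely generated module $M$ over any
Noetherian ring $R$, the set
\[
\CI(M)=\{\fp\in\Spec R : M_\fp \text{ has finite CI-dimension over } R_\fp\}
\]
is stable under generization. Is it open? The same can be asked of the
larger set of primes at which $M$ has \emph{finite complexity}, that is,
polynomially bounded Betti numbers.

It is classical that the locus of finite projective dimension is open. For
excellent rings, openness is known for the complete intersection locus of
the ring, by Greco and Marinari \cite{GM}, and for the locus of finite
injective dimension of a module, by Takahashi \cite{Tak}; see Kimura
\cite{Ki} for further results of this kind. We know of no earlier answer toeither of the two questions above. The difficulty with CI-dimension is that
$R'$ and $Q$ are subject to no finiteness condition over $R$, and $Q$ is not
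even an $R$-algebra.

We say that a field $k$ has \emph{finite imperfection} if it has
characteristic $0$, or has characteristic $p$ and $[k:k^p]<\infty$. We prove
that $\CI(M)$ is open if $R$ is essentially of finite type over any field,
or if $R$ is quasi-excellent and its residue fields have finite imperfection
(Theorem \ref{open}). The second case includes all quasi-excellent
$\QQ$-algebras, all $F$-finite rings, and all rings essentially of finite
type over $\ZZ$. We do not settle the case of the remaining quasi-excellent
rings. For general Noetherian rings the answer is negative, already in
dimension one (Theorem \ref{nonopen}). For complexity the answer is negative
even for a one-dimensional Gorenstein algebra of finite type over an
arbitrary field (Corollary \ref{cxlocus}).

\section{Quasi-deformations of finite type}

Local rings are assumed to be Noetherian. Two remarks follow at once from
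the definition. If $R\to S$ is flat and local and $M\otimes_RS$ has finite
CI-dimension, then so has $M$. If $M$ has finite CI-dimension, then so has
$\widehat M$ over $\widehat R$, because a quasi-deformation can be completed.

A local homomorphism $\varphi\colon A\to B$ has a \emph{Cohen factorization}
$A\to A'\to\widehat B$, in which $A'$ is complete, the first map is flat and
local with regular closed fiber, and the second is surjective
\cite[(1.1)]{AFH}. One calls $\varphi$ \emph{c.i.} if the kernel of
$A'\to\widehat B$ is generated by a regular sequence. Every local
homomorphism between regular local rings is c.i., since then $A'$ is regular.

We write $L_{B/A}$ for the cotangent complex and
$D_n(B/A;-)=H_n(L_{B/A}\lotimes_B-)$. If $\ell$ is the residue field of $B$,
then by \cite[(1.8)]{Av}
\begin{equation}\label{aq}
\varphi \text{ is c.i.}\iff D_2(B/A;\ell)=0\iff
D_n(B/A;\ell)=0\text{ for all }n\ge2.
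\end{equation}
In particular the choice of factorization does not matter. We use the
standard properties of $L_{B/A}$ from \cite{Qu}: the transitivity triangle,
compatibility with localization and with Tor-independent base change, and
finite generation of its homology modules for a surjection of Noetherian
rings. We also use Popescu's theorem \cite{Po}: if $A\to B$ is a regular
homomorphism of Noetherian rings, then $B$ is a filtered colimit of smooth
$A$-algebras.

\begin{Lemma}\label{descent}
Let $A\to B$ be a c.i. local homomorphism, and let $X$ be a complex of
finitely generated $A$-modules with $X_j=0$ for $j<0$. If
$H_i(X\lotimes_AB)=0$, then $H_i(X)=0$.
\end{Lemma}

\begin{proof}
Take a Cohen factorization with $\widehat B=A'/(\mathbf g)$, where
$\mathbf g$ is a regular sequence. Then $X\lotimes_A\widehat B$ is the tensor
product of $X\otimes_AA'$ with the Koszul complex $K(\mathbf g)$. For an
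$A'$-complex $Y$ and a single element $g$, the module $H_i(Y)/gH_i(Y)$
embeds into $H_i(Y\otimes K(g))$. Induction and Nakayama's lemma give
$H_i(X)\otimes_AA'=0$, and $A'$ is faithfully flat over $A$.
\end{proof}

Let $P_0$ be a finitely generated $\ZZ$-algebra, $A=P_0/I_0$, and $N$ a
finitely generated $A$-module. We call $\fa\in\Spec A$ \emph{good} for these
data if there is a quasi-deformation
$A_\fa\to Q/(\mathbf f)\leftarrow Q$, consisting of $P_0$-algebra
homomorphisms, such that $Q$ is essentially of finite type over $P_0$ and
$\pd_Q(N\otimes_AQ/(\mathbf f))<\infty$.

\begin{Lemma}\label{good}
The good primes form an open subset of $\Spec A$. If $\fa$ is good,
$A_\fa\to B$ is a c.i. local homomorphism, and $\Tor_1^A(N,B)=0$, then
$N\otimes_AB$ has finite CI-dimension over $B$.
\end{Lemma}

\begin{proof}
Write $Q$ as the localization at a prime of a finitely generated
$P_0$-algebra $\widetilde Q$. After inverting one element outside this
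prime, we may assume that $\mathbf f$ comes from $\widetilde Q$ and has
acyclic Koszul complex, that $I_0\widetilde Q\subseteq(\mathbf f)$, that
$\widetilde Q/(\mathbf f)$ is flat over $A$, and that
$N\otimes_A\widetilde Q/(\mathbf f)$ has finite projective dimension over
$\widetilde Q$. The image of $\Spec\widetilde Q/(\mathbf f)$ in $\Spec A$ is
then an open neighborhood of $\fa$ consisting of good primes.

For the second assertion, localize $P_0$, $A$ and $N$ at $\fa$. Choose a
Cohen factorization $P_0\to P'\to\widehat B$ and put $A'=P'/I_0P'$. Then
$A\to A'\to\widehat B$ is a Cohen factorization as well. Hence
$\widehat B=A'/(\mathbf g)$ for a sequence $\mathbf g$ in $P'$ which is
regular on $A'$. It is also regular on $N\otimes_AA'$ (which we may assume to
be nonzero), because
$H_1(\mathbf g;N\otimes_AA')=\Tor_1^A(N,\widehat B)=0$.

Let $Q'$ be the localization of $Q\otimes_{P_0}P'$ at a prime lying over both
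maximal ideals. It is Noetherian, being essentially of finite type over $P'$,
and it is flat over $Q$. Put $C=Q'/(\mathbf f)$. Then $\mathbf f$ is
$Q'$-regular and $\pd_{Q'}(N\otimes_AC)<\infty$. The ring $C$ is a
localization of $Q/(\mathbf f)\otimes_AA'$, so it is flat over $A'$. Thus
$\mathbf g$ is regular on $C$ and on $N\otimes_AC$. Since regular sequences
permute,
\[
B\longrightarrow C/(\mathbf g)\longleftarrow Q'/(\mathbf g)
\]
is a quasi-deformation, and $N\otimes_AC/(\mathbf g)$ has finite projective
dimension over $Q'/(\mathbf g)$.
\end{proof}

Finite imperfection enters only through the next lemma. If $k$ is a field,
we let $\Lambda$ be $k$ in characteristic $0$, and a Cohen ring with residue
field $k$ in characteristic $p$.

\begin{Lemma}\label{factor}
Let $k$ have finite imperfection, and let $P=\Lambda[[x_1,\dots,x_d]]$. Every
local homomorphism from $P$ to a complete local ring $Q$ factors as
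$P\to T\to Q$, where $T$ is a regular local ring, $P\to T$ is a regular local
homomorphism, and $T\to Q$ is surjective.
\end{Lemma}

\begin{proof}
By Andr\'e's theorem \cite{An}, a flat local homomorphism with
quasi-excellent source and geometrically regular closed fiber is regular.
Take a Cohen factorization $P\to S\to Q$. If $k$ has characteristic $0$, then
$T=S$ will do.

Otherwise let $b_1,\dots,b_s\in\Lambda$ lift a $p$-basis of $k$, and set
$T=S[[z_1,\dots,z_s]]$, mapping onto $S$ by $z_i\mapsto0$. The ring $\Lambda$
is $p$-adically formally smooth over the polynomial ring
$\ZZ[b_1,\dots,b_s]$, see \cite[\S\S26, 28]{Ma}. Therefore $\Lambda\to S$
lifts to a homomorphism $\Lambda\to T$ with $b_i\mapsto b_i+z_i$. Extend it
to $P$ by sending each $x_j$ to its image in $S\subseteq T$.

The sequence $p,x_1,\dots,x_d$ is $T$-regular, so $P\to T$ is flat. Its closed
fiber $\overline T=(S/\fm_PS)[[z_1,\dots,z_s]]$ is regular. Let $\ell$ be its
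residue field. The derivations $\partial/\partial z_j$ show that the images of
$db_1,\dots,db_s$ in $\Omega_{\overline T/\ZZ}\otimes\ell$ are linearly
independent. So
$\Omega_{k/\ZZ}\otimes\ell\to\Omega_{\overline T/\ZZ}\otimes\ell$ is
injective. For a regular local $k$-algebra this is equivalent to geometric
regularity \cite[Tag 07E5]{St}.
\end{proof}

We now show that a module of finite CI-dimension comes from a finitely
generated $\ZZ$-algebra. Descending homological data to finite type by
approximation is a method of Peskine and Szpiro \cite{PS}.

\begin{Theorem}\label{model}
Let $R$ be a complete local ring whose residue field $k$ has finite
imperfection, and let $M$ be an $R$-module of finite CI-dimension. Then there
are $P_0$, $A$, $N$ as above and a homomorphism $A\to R$ such that:
\begin{enumerate}
\item the preimage $\fa$ of the maximal ideal of $R$ is good;
\item $A_\fa\to R$ is c.i.;
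\item $N\otimes_AR\cong M$, and $\Tor_i^A(N,R)=0$ for $i>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose a quasi-deformation $R\to R'\leftarrow Q$ with $Q$ complete and
$\pd_Q(M\otimes_RR')<\infty$. Write $R=P/I$ with
$P=\Lambda[[x_1,\dots,x_d]]$. As $P$ is formally smooth over $\ZZ$ in its
$\fm_P$-adic topology, the map $P\to R'$ lifts to $P\to Q$. Factor this as in
Lemma \ref{factor}. Then $Q=T/J$ and $R'=Q/(\mathbf f)$, for an ideal $J$
of $T$ and a $Q$-regular sequence $\mathbf f$ in $T$.

Choose finite free resolutions $F$ of $R$ and $G$ of $M$ over $P$, and $E$ of
$Q$ over $T$, with $F_0=P$ and $E_0=T$. The facts that these are complexes,
that $IG_0\subseteq\partial G_1$, and that $IT\subseteq J+(\mathbf f)$ are
expressed by finitely many polynomial identities among finitely many elements
of $P$ and $T$.

Both $\ZZ\to P$ and $P\to T$ are regular. By Popescu's theorem we can first
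descend the data in $T$ to a smooth $P$-algebra. We can then descend this
algebra, together with all the data, to a smooth $\ZZ$-algebra. We obtain a
commutative square
\[
\begin{array}{ccc}
P_0&\longrightarrow&T_0\\
\downarrow&&\downarrow\\
P&\longrightarrow&T
\end{array}
\]
with $P_0$ smooth over $\ZZ$ and $T_0$ smooth over $P_0$. There are complexes
$F^\circ,G^\circ$ over $P_0$ and $E^\circ$ over $T_0$ which induce $F,G,E$,
and the sequence $\mathbf f$ comes from $T_0$. The two inclusions above hold
over $P_0$ and $T_0$. Put $A=H_0(F^\circ)=P_0/I_0$ and $N=H_0(G^\circ)$. The
first inclusion makes $N$ an $A$-module.

Let $P_1$, $T_1$, $T_2$ be the localizations of $P_0$, $T_0$,
$P\otimes_{P_0}T_0$ at the preimages of the maximal ideal of $T$. These are
regular local rings, so Lemma \ref{descent} applies to $P_1\to P$, to
$T_1\to T$ and to $T_2\to T$. It shows that $F^\circ$ and $G^\circ$ become
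free resolutions over $P_1$. Hence
\begin{equation}\label{indep}
A_\fa\lotimes_{P_1}P\simeq R,\qquad
N\lotimes_AR\simeq N_\fa\lotimes_{P_1}P\simeq M.
\end{equation}
This proves (3). It also gives $D_2(R/A_\fa;k)=D_2(P/P_1;k)=0$, which
proves (2).

For $i=1,2$ let $Q_i=H_0(E^\circ\otimes_{T_0}T_i)$ and $R_i=Q_i/(\mathbf f)$.
By the second inclusion, $R_1$ is an $A_\fa$-algebra and $R_2$ is an
$R$-algebra. By Lemma \ref{descent}, the complexes $E^\circ$ and
$E^\circ\otimes K(\mathbf f)$ become free resolutions over $T_i$.
Consequently $\mathbf f$ is $Q_i$-regular, and
\begin{equation}\label{indep2}
Q_1\lotimes_{T_1}T\simeq Q,\qquad R_1\lotimes_{T_1}T_2\simeq R_2,\qquad
R_2\lotimes_{T_2}T\simeq R'.
\end{equation}

We claim that $R_1$ is flat over $A_\fa$. We have
$(k\lotimes_RR_2)\lotimes_{T_2}T\simeq k\lotimes_RR'$, and $R'$ is flat over
$R$. So $\Tor_1^R(k,R_2)=0$ by Lemma \ref{descent}. Next, \eqref{indep} and
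the flatness of $T_1$ over $P_1$ give
\[
\Tor_j^{A_\fa}(R,R_1)\cong\Tor_j^{P_1}(P,R_1)\cong
\Tor_j^{T_1}(P\otimes_{P_1}T_1,R_1).
\]
By \eqref{indep2}, localizing from $P\otimes_{P_1}T_1$ to $T_2$ turns this
module into $R_2$ for $j=0$ and into $0$ for $j>0$. The change of rings
spectral sequence now shows that the localization of $\Tor_1^{A_\fa}(k,R_1)$
is $\Tor_1^R(k,R_2)=0$.

Let $k_1$ be the residue field of $A_\fa$. Then
$\Tor_1^{A_\fa}(k,R_1)=k\otimes_{k_1}\Tor_1^{A_\fa}(k_1,R_1)$. Its
localization is thus the base change of $\Tor_1^{A_\fa}(k_1,R_1)$ along the
flat local map $k_1\otimes_{P_1}T_1\to k\otimes_PT_2$. Therefore
$\Tor_1^{A_\fa}(k_1,R_1)=0$, and the claim follows from the local criterion
of flatness.

Thus $A_\fa\to R_1\leftarrow Q_1$ is a quasi-deformation. By \eqref{indep}
and \eqref{indep2},
\[
(N\otimes_AR_1)\lotimes_{Q_1}Q\simeq(N\lotimes_AR_1)\lotimes_{T_1}T
\simeq N\lotimes_AR'\simeq M\otimes_RR'.
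\]
Hence the minimal $Q_1$-free resolution of $N\otimes_AR_1$ induces the
minimal $Q$-free resolution of $M\otimes_RR'$, which is finite. This
proves (1).
\end{proof}

\begin{Corollary}\label{ascent}
Let $R\to S$ be a flat c.i. local homomorphism, and assume that the residue
field of $R$ has finite imperfection. If $M$ has finite CI-dimension over
$R$, then $M\otimes_RS$ has finite CI-dimension over $S$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{model} to $\widehat M$. A Cohen factorization of $R\to S$
is also one of $\widehat R\to\widehat S$, so the latter map is c.i. Then
$A_\fa\to\widehat S$ is c.i. by \eqref{aq} and transitivity, and
$\Tor_1^A(N,\widehat S)=0$. By Lemma \ref{good}, $M\otimes_R\widehat S$ has
finite CI-dimension, and hence so has $M\otimes_RS$.
\end{proof}

\section{The openness theorem}

To carry Theorem \ref{model} from one prime to nearby primes, we need to know
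that the c.i. property spreads, for homomorphisms which need not be of finite
type. Recall that for a quasi-excellent ring $R$ the maps
$R\to\widehat{R_\fp}$ are regular, and every finitely generated $R$-algebra
is quasi-excellent and has open regular locus.

\begin{Proposition}\label{cilocus}
Let $A\to B$ be a homomorphism of quasi-excellent rings which is c.i. at
$\fb\in\Spec B$. Then it is c.i. at all primes in a nonempty open subset of
$V(\fb)$.
\end{Proposition}

\begin{proof}
Let $\fa$ be the preimage of $\fb$, and put $\overline A=A/\fa$,
$\overline B=B/\fb$. Let $Y$ be the cone of the composite
\[
L_{B/A}\lotimes_B\overline B\longrightarrow L_{\overline B/A}
\longrightarrow L_{\overline B/\overline A}.
\]
The cones of the two factors are $L_{\overline B/B}$ and a shift of
$L_{\overline A/A}\lotimes_{\overline A}\overline B$. By the octahedral
axiom, $Y$ is quasi-isomorphic to a complex of finitely generated free
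$\overline B$-modules in nonnegative degrees. Therefore the primes
$\fq\in V(\fb)$ with $H_3(Y\lotimes\kappa(\fq))=0$ form an open set.

Let $W$ be the set of $\fq\in V(\fb)$ such that $\overline B$ is regular at
$\fq$ and $\overline A$ is regular at the preimage of $\fq$. It is open in
$V(\fb)$ and contains $\fb$. For $\fq\in W$ we have
$D_n(\overline B/\overline A;\kappa(\fq))=0$ for $n\ge2$, by \eqref{aq}. Hence
\[
H_3(Y\lotimes\kappa(\fq))\cong D_2(B/A;\kappa(\fq))\quad\text{for }\fq\in W.
\]
These spaces vanish for $\fq=\fb$, and \eqref{aq} finishes the proof.
\end{proof}

\begin{Theorem}\label{open}
Let $M$ be a finitely generated $R$-module. Assume that
\begin{enumerate}
\item $R$ is quasi-excellent and all its residue fields have finite
imperfection, or
\item $R$ is essentially of finite type over a field.
\end{enumerate}
Then $\CI(M)$ is open in $\Spec R$.
\end{Theorem}

\begin{proof}
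(1) The set $\CI(M)$ is stable under generization. By Nagata's topological
criterion \cite[Theorem 24.2]{Ma}, it is enough to show that for every
$\fp\in\CI(M)$ it contains a nonempty open subset of $V(\fp)$.

Let $C=\widehat{R_\fp}$ and $k=\kappa(\fp)$. Apply Theorem \ref{model} to
$M\otimes_RC$, obtaining $A\to C$, $N$ and $\fa$. By Popescu's theorem $C$ is
a filtered colimit of smooth $R$-algebras. Since $A$, $N$ and $M$ are
finitely presented, there are a smooth $R$-algebra $B$, an $R$-algebra map
$B\to C$, and a factorization $A\to B\to C$, such that
\[
N\otimes_AB\cong M\otimes_RB.
\]
Let $\fb\subset B$ be the preimage of the maximal ideal of $C$. It lies over
$\fp$ and over $\fa$.

Consider the exact sequences
\begin{gather*}
D_2(C/R;k)\longrightarrow D_2(C/B;k)\longrightarrow D_1(B/R;k),\\
D_3(C/B;k)\longrightarrow D_2(B/A;k)\longrightarrow D_2(C/A;k).
\end{gather*}
The outer terms of the first vanish, because $R_\fp\to C$ is c.i. and $B$ is
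smooth over $R$. So $B_\fb\to C$ is c.i. By \eqref{aq} the outer terms of the
second sequence vanish too, so $A\to B$ is c.i. at $\fb$. Lemma
\ref{descent}, applied to $B_\fb\to C$ and $N\lotimes_AB_\fb$, shows that the
finitely generated $B$-module $\Tor_1^A(N,B)$ vanishes at $\fb$.

By Proposition \ref{cilocus} and Lemma \ref{good} there is a nonempty open
subset $W$ of $V(\fb)$ such that, for all $\fq\in W$, the map $A\to B$ is
c.i. at $\fq$, the preimage of $\fq$ in $A$ is good, and
$\Tor_1^A(N,B_\fq)=0$. For such $\fq$ the module $M\otimes_RB_\fq$ has finite
CI-dimension, again by Lemma \ref{good}. As $B$ is flat over $R$, the image
of $W$ in $\Spec R$ lies in $\CI(M)$. The morphism $V(\fb)\to V(\fp)$ is
dominant and of finite type, so by Chevalley's theorem this image contains a
nonempty open subset of $V(\fp)$.

(2) We may assume that $R$ is of finite type over a field $k$. Then
$R=R_0\otimes_{k_0}k$ and $M=M_0\otimes_{k_0}k$, where $k_0$ is a finitely
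generated subfield, $R_0$ is of finite type over $k_0$, and $M_0$ is a
finitely generated $R_0$-module. By (1), $\CI(M_0)$ is open. The map
$R_0\to R$ is flat, and it is c.i. at every prime $\fq$ because
$D_2(R/R_0;\kappa(\fq))=D_2(k/k_0;\kappa(\fq))=0$. By Corollary \ref{ascent}
and flat descent, $\CI(M)$ is the preimage of $\CI(M_0)$.
\end{proof}

\section{An example with non-open CI-locus}

In this section we show that it is not enough in Theorem \ref{open} for the
local rings of $R$ to be excellent. We use Hochster's method \cite{Ho} of
producing Noetherian rings with infinitely many prescribed singular points.
The module is the quotient by an exact zero divisor; that such quotients can
have infinite CI-dimension was found by Avramov, Henriques and \c{S}ega
\cite{AHS}.

\begin{Lemma}\label{square}
Let $R$ be a local ring and $\eps$ an element with $(0:\eps)=\eps R$. If
$R/\eps R$ has finite CI-dimension, then there is a flat local homomorphism
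$R\to Q/(g^2)$, where $Q$ is local and $g$ is a nonzerodivisor whose class is
the image of $\eps$.
\end{Lemma}

\begin{proof}
Choose a quasi-deformation with $R'=Q/(f_1,\dots,f_c)$ and
$\pd_QR'/\eps R'<\infty$. Lift $\eps$ to $g\in Q$ and write
$g^2=\sum a_if_i$. Following Tate \cite{Ta}, form the complex
$X=Q\langle e_1,\dots,e_c,e,Y\rangle$, with exterior variables $e_i,e$ of
degree $1$ and a divided power variable $Y$ of degree $2$, where
\[
\partial e_i=f_i,\qquad\partial e=g,\qquad\partial Y=ge-\textstyle\sum a_ie_i.
\]
Since $K(f_1,\dots,f_c)$ resolves $R'$, filtering by the degree in $e$ and
$Y$ shows that $X\to R'\langle e,Y\rangle$ is a quasi-isomorphism. The target
is the complex
$\cdots\xrightarrow{\eps}R'\xrightarrow{\eps}R'$, which resolves
$R'/\eps R'$.

So $X$ is an infinite $Q$-free resolution of $R'/\eps R'$, and it cannot be
minimal. Hence some $a_i$, say $a_1$, is a unit. Then $f_2,\dots,f_c,g^2$
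generate the kernel of $Q\to R'$ and form a regular sequence. It remains to
replace $Q$ by $Q/(f_2,\dots,f_c)$.
\end{proof}

\begin{Theorem}\label{nonopen}
Over any field $k$ there exist a Noetherian $k$-algebra $R$ and a cyclic
$R$-module $M$ such that:
\begin{enumerate}
\item $R$ has dimension one, a unique minimal prime, and infinitely many
maximal ideals;
\item all local rings of $R$ are excellent;
\item $\CI(M)$ consists of the minimal prime alone, and so is not open.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $K=k(t_1,t_2,\dots)$ and $K_i=k(t_j:j\ne i)$. In the subring of $K$
generated over $k$ by all $t_i^5,\dots,t_i^9$, consider the primes
$\fp_i=(t_i^5,\dots,t_i^9)$. Let $\overline R$ be the localization at the
complement of $\bigcup\fp_i$. By \cite[Proposition 1]{Ho}, $\overline R$ is a
Noetherian domain whose maximal ideals are the $\fp_i\overline R$. Its local
rings at these ideals are
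\[
O_i=K_i+t_i^5V_i,\qquad\text{where }V_i=K_i[t_i]_{(t_i)}.
\]

Define a $K_i$-linear map $\delta_i\colon O_i\to V_i/O_i$ by
$\delta_i(t_i^5)=t_i$, $\delta_i(t_i^9)=t_i^2$, and by letting it vanish on
$1,t_i^6,t_i^7,t_i^8$ and on $t_i^{10}V_i$. The maximal ideal of $O_i$ kills
$V_i/O_i$ and has square $t_i^{10}V_i$, so $\delta_i$ is a derivation.
Therefore
\[
R=\{a+\eps h : a\in\overline R,\ h\in K,\ h+O_i=\delta_i(a)
\text{ for all }i\}
\]
is a subring of $K[\eps]/(\eps^2)$.

A given $a\in\overline R$ lies in $K_i$ for almost all $i$, and then
$\delta_i(a)=0$. Since $\overline R$ is a one-dimensional Noetherian domain,
we have $K/\overline R\cong\bigoplus_iK/O_i$. It follows that
$R\to\overline R$ is surjective. Its kernel is $\eps\overline R=\eps R$,
which is also the annihilator of $\eps$. So $R$ is Noetherian, and it
inherits (1) and (2) from $\overline R$.

Put $M=R/\eps R$. The localization of $R$ at $\eps R$ is Artinian with
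principal maximal ideal. It is a hypersurface, so $\eps R\in\CI(M)$.

Let $\fm$ be the maximal ideal over $\fp_i$, and write $t=t_i$. The elements
\[
y_0=t^5+\eps t,\quad y_1=t^6,\quad y_2=t^7,\quad y_3=t^8,\quad
y_4=t^9+\eps t^2
\]
belong to $R$. Together with $g=\eps$ they annul the polynomials
\begin{align*}
F_1&=y_1y_3-y_2^2,& F_2&=y_0y_3-y_1y_2-gy_4,\\
F_3&=y_0y_2-y_1^2-gy_3,& F_4&=y_2y_4-y_3^2-gy_4.
\end{align*}
These polynomials satisfy the identity
\begin{equation}\label{obstruction}
y_1F_1-y_2F_2+y_3F_3-gF_4=g^2y_4.
\end{equation}
Suppose that $\fm\in\CI(M)$. Choose $R_\fm\to Q/(g^2)$ as in Lemma
\ref{square}, and lift the $y_j$ to $Q$. Each $F_j$ then takes a value in
$g^2Q$. Cancelling $g^2$ in \eqref{obstruction} gives
$y_4\in(y_1,y_2,y_3,g)Q$. By faithful flatness
$y_4\in(y_1,y_2,y_3,\eps)R_\fm$, and so
\[
t^9\in(t^6,t^7,t^8)O_i=K_it^6+K_it^7+K_it^8+t^{11}V_i.
\]
This contradiction proves (3).
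\end{proof}

The map $k[\eps]/(\eps^2)\to R_\fm$ is flat, and $M_\fm$ is the base change
of $k$. Thus the c.i. hypothesis cannot be omitted from Corollary
\ref{ascent}.

\section{A Gorenstein ring with non-open complexity locus}

The last example is a family of modules whose Betti numbers detect whether a
parameter has finite order. Complexes of the type below are due to Gasharov
and Peeva \cite{GP}. Testing them against modules of length two is a device
of Jorgensen and \c{S}ega \cite{JS1}, who also constructed complete
resolutions that are constant on one side and grow exponentially on the other
\cite{JS2}.

\begin{Theorem}\label{cx}
Let $k$ be a field and $D=k[t,t^{-1},(t-1)^{-1}]$. There exist a Gorenstein
$D$-algebra $R$ and a finitely generated $R$-module $M$ such that:
\begin{enumerate}
\item $R$ is free of rank $20$ over $D$, and $\Spec R\to\Spec D$ is a
homeomorphism;
\item if the image of $t$ in $\kappa(\fp)$ is not a root of unity, then all
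Betti numbers of $M_\fp$ over $R_\fp$ are equal to $2$;
\item if it is a root of unity, then $M_\fp$ has infinite complexity.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let
\[
A=D[u,v,b,c]/\bigl(u^2,\ v^2,\ b^2,\ c^2,\ bc,\ (u+v)b,\ (u+tv)c\bigr),
\]
graded by giving the four variables degree $1$. It is a free $D$-module with
basis $1,u,v,b,c,uv,vb,vc$. The matrices
\[
d_i=\begin{pmatrix}u&b\\ t^ic&v\end{pmatrix},\qquad i\ge1,
\]
satisfy $d_id_{i+1}=0$.

Let $N=D[\eps]/(\eps^2)$, viewed as an $A$-module on which $u,v,b,c$ all act
as $\eps$, with its generator placed in degree $1$. Write $(-)^*$ for
$\Hom_D(-,D)$ and form the trivial extensions
\[
S=A\ltimes N,\qquad R=S\ltimes S^*(-3).
\]
Then $R^*\cong R$ as $R$-modules, so $R$ is Gorenstein. Its graded pieces are
free of ranks $1,9,9,1$, which gives (1). As an $A$-module,
\begin{equation}\label{decomposition}
R\cong A\oplus A^*(-3)\oplus N\oplus N,
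\end{equation}
because $N^*(-3)\cong N$. We let $M$ be the cokernel of $d_1$ on $R^2$.

Fix a prime $\fp$. Let $\kappa=\kappa(\fp)$, let $\alpha\ne0,1$ be the image
of $t$ in $\kappa$, and indicate $-\otimes_D\kappa$ by a bar. We compute the
$\kappa$-rank of $d_i$ on $\overline R^2$, one summand of
\eqref{decomposition} at a time.

On $\overline A^2$ the image of $d_i$ has dimension $2$ in degree $1$. The
vectors $(b,0)$, $(c,0)$, $(0,b)$, $(0,c)$, $(v,0)$, $(0,u)$ are sent to
\[
(-vb,0),\ (-\alpha vc,0),\ (0,vb),\ (0,vc),\ (uv,\alpha^ivc),\ (-vb,uv),
\]
which span the part of degree $2$. So the rank is $8$. The transposed matrix
has the same effect on the first four vectors and sends the last two to
$(uv,vb)$ and $(-\alpha^{i+1}vc,uv)$, so it also has rank $8$. By duality
$d_i$ has rank $8$ on $(\overline A^*)^2$. On $\overline N^2$ it acts as
\[
\eps\begin{pmatrix}1&1\\ \alpha^i&1\end{pmatrix}.
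\]
Altogether, on the $40$-dimensional space $\overline R^2$,
\begin{equation}\label{ranks}
\operatorname{rank}d_i=
\begin{cases}
20&\text{if }\alpha^i\ne1,\\
18&\text{if }\alpha^i=1.
\end{cases}
\end{equation}

In particular $\dim_\kappa\overline M=20$ for every $\fp$, so $M$ is
projective over $D$. Hence the Betti numbers of $M_\fp$ over $R_\fp$ are the
Betti numbers $\beta_i(\overline M)$ over $\overline R$. If $\alpha$ is not a
root of unity, then by \eqref{ranks} the complex
\[
C\colon\quad\cdots\longrightarrow\overline R^2\xrightarrow{d_2}
\overline R^2\xrightarrow{d_1}\overline R^2
\]
is a minimal free resolution of $\overline M$. This proves (2).

Now let $\alpha$ have finite order $n$; note that $n\ge2$. By \eqref{ranks},
$H_i(C)=0$ for $0<i<n-1$, so $Z=\Ker d_{n-1}$ is the $n$-th syzygy of
$\overline M$. Moreover $H_{n-1}(C)$ and $H_n(C)$ have dimension $2$, and
they come from the two copies of $N$ in \eqref{decomposition}. In the grading
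of $\overline R^2$, the first is concentrated in degree $2$ and the second in
degree $1$. So both are isomorphic to $\kappa^2$ as $\overline R$-modules.

Let $B$ be the image of $d_n$. Since $d_{n+1}=d_1$ over $\overline R$, we
have $\Coker d_{n+1}\cong\overline M$, and there are exact sequences
\[
0\to\kappa^2\to\overline M\to B\to0,\qquad 0\to B\to Z\to\kappa^2\to0.
\]
Their long exact sequences of Tor yield, for $i\ge0$,
\[
2\beta_{i+2}(\kappa)\le\beta_{i+2}(Z)+\beta_{i+1}(B)
\le\beta_{i+n+2}(\overline M)+\beta_{i+1}(\overline M)+2\beta_i(\kappa).
\]

If the Betti numbers of $\overline M$ were polynomially bounded, then summing
these inequalities would bound those of $\kappa$ polynomially. By a theorem
of Gulliksen \cite{Gu}, $\overline R$ would then be a complete intersection.
But an Artinian complete intersection of embedding dimension $e$ has length
at least $2^e$, whereas $\overline R$ has length $20$ and embedding dimension
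at least $9$. This proves (3).
\end{proof}

There are infinitely many maximal ideals of $D$ modulo which $t$ is a root of
unity, and all maximal ideals are of this kind if $k$ is finite. Hence we have

\begin{Corollary}\label{cxlocus}
Over every field there are a one-dimensional Gorenstein algebra of finite
type and a finitely generated module whose locus of finite complexity is not
open. Over a finite field, the module can be chosen with constant Betti
numbers at the generic point and infinite complexity at every closed point.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{An} M. Andr\'e, \emph{Localisation de la lissit\'e formelle},
Manuscripta Math. 13 (1974), 297--307.

\bibitem{Av} L. L. Avramov, \emph{Locally complete intersection homomorphisms
and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of
Math. 150 (1999), 455--487.

\bibitem{AFH} L. L. Avramov, H.-B. Foxby and B. Herzog, \emph{Structure of
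local homomorphisms}, J. Algebra 164 (1994), 124--145.

\bibitem{AGP} L. L. Avramov, V. N. Gasharov and I. V. Peeva, \emph{Complete
intersection dimension}, Publ. Math. IH\'ES 86 (1997), 67--114.

\bibitem{AHS} L. L. Avramov, I. B. Henriques and L. M. \c{S}ega,
\emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q. 9
(2013), 579--612.

\bibitem{GP} V. N. Gasharov and I. V. Peeva, \emph{Boundedness versus
periodicity over commutative local rings}, Trans. Amer. Math. Soc. 320
(1990), 569--580.

\bibitem{GM} S. Greco and M. G. Marinari, \emph{Nagata's criterion and
openness of loci for Gorenstein and complete intersection}, Math. Z. 160
(1978), 207--216.

\bibitem{Gu} T. H. Gulliksen, \emph{On the deviations of a local ring}, Math.
Scand. 47 (1980), 5--20.

\bibitem{Ho} M. Hochster, \emph{Non-openness of loci in Noetherian rings},
Duke Math. J. 40 (1973), 215--219.

\bibitem{JS1} D. A. Jorgensen and L. M. \c{S}ega, \emph{Nonvanishing
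cohomology and classes of Gorenstein rings}, Adv. Math. 188 (2004), 470--490.

\bibitem{JS2} D. A. Jorgensen and L. M. \c{S}ega, \emph{Asymmetric complete
resolutions and vanishing of Ext over Gorenstein rings}, Int. Math. Res. Not.
2005, no. 56, 3459--3477.

\bibitem{Ki} K. Kimura, \emph{Openness of various loci over Noetherian
rings}, J. Algebra 633 (2023), 403--424.

\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem{Po} D. Popescu, \emph{General N\'eron desingularization and
approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem{Qu} D. Quillen, \emph{On the (co-)homology of commutative rings},
Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.

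\bibitem{Tak} R. Takahashi, \emph{Openness of FID-loci}, Glasg. Math. J. 48
(2006), 431--435.

\bibitem{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J. Math. 1 (1957), 14--27.

\end{thebibliography}

\end{document}
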